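# Tate differentials for norms of Eilenberg–Mac Lane spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier, Shi and Zeng matched the Hill–Hopkins–Ravenel differentials with the differentials on the bottom row of the Tate spectral sequence of $N_e^{C_2}H\mathbb F_2$. We extend this correspondence to all rows and all primes, up to an error $O(j^{2/3})$ in the row number $j$. We determine the bottom row exactly at odd primes. We also replace their bound $2^{k+2}-1$ on differentials for norms of ring spectra by $4k+4$, which is asymptotically optimal.

## 1. Introduction

Fix a prime $p$. Put $G=C_p=\langle\gamma\rangle$ and $NX=X^{\otimes p}$. All equivariant spectra are Borel, and implied constants depend only on $p$. The Tate spectral sequence of $Y$,
$$\hat H^s(G;\pi_jY)\Longrightarrow \pi_{j-s}Y^{tG},$$
is that of the tower $(\tau_{\le j}Y)^{tG}$. We call $j$ the *row* and $j-s$ the *total degree*. A differential $d_r$ has *length* $r$ and raises the row by $r-1$. We write $v$ for a generator of $\hat H^2(G;\mathbb Z)$ and its images, and $\doteq$ for equality up to a nonzero scalar.

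Let $\mathcal A$ be the dual Steenrod algebra. At $p=2$ put $\tau_k=\xi_{k+1}$, so that $|\tau_k|=2p^k-1$ for every $p$. For $x\in\mathcal A$, placed in two adjacent factors of $NH\mathbb F_p$, put $N(x)=\prod_i\gamma^ix$.

If $X$ is connective and $\pi_0X\otimes\mathbb Z_{(p)}\cong\mathbb Z_{(p)}$, let $l_k(X)$ be the length of the differential on $v^{p^k}$ in the Tate spectral sequence of $NX$.

### Previous results

At $p=2$, Meier, Shi and Zeng [MSZ, Theorems 1.6 and 1.7] proved the following.

1. For $NH\mathbb F_2$, the class $v^{2^k}$ supports a differential of length $2^{k+2}-1$, hitting a unit multiple of $N(\xi_{k+1})$. These differentials correspond to the slice differentials of [HHR, Theorem 9.9].
2. For connective ring spectra $X$ with $\pi_0X$ a localization of $\mathbb Z$ not containing $\frac12$, one has $\rho(2^{k+1})\le l_k(X)\le 2^{k+2}-1$. Here $\rho$ is the Radon–Hurwitz number.

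Above the bottom row, they give low-degree computations and multiples of the differentials in (1), whose targets may vanish.

The slice-theoretic part of [MSZ] was extended in [MSZ2, MSZ3]. The Segal conjecture $(NH\mathbb F_p)^{tG}\simeq H\mathbb F_p$, which gives the abutment, has received new proofs [HW, Ca, AKZ, N]. To my knowledge, (1) and (2) remain the best general results on these differentials.

### New results

Let $\mathcal A^{>k}\subset\mathcal A$ be generated by the $\xi_i$ and $\tau_i$ with $i>k$. Consider $\mathcal A[u^{\pm1}]$ with $|u|=2$, and place $u^my$ in row $p|y|$. For $k\ge0$ and monomials $y\in\mathcal A^{>k}$, the *model differentials* are
$$u^{p^km}\,y\longmapsto u^{p^k(m-1)}\tau_k\,y\qquad(p\nmid m),\tag{a}$$
$$u^{p^k(pm+p-1)}\tau_k\,y\longmapsto u^{p^{k+1}m}\xi_{k+1}\,y\qquad(m\in\mathbb Z,\ p\text{ odd}).\tag{b}$$
At $p=2$ this is the full Hill–Hopkins–Ravenel pattern, with $u=u_{2\sigma}/a_\sigma^2$ inverted. We count Tate differentials with multiplicity, according to their rank.

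**Theorem A.** *There is a constant $c_p$ with the following property. Call rows $j,j'$ close if $|j-j'|\le c_p(1+\min(j,j'))^{2/3}$. For every $n$, there is a partial bijection between the Tate differentials of $NH\mathbb F_p$ leaving total degree $n$ and the model differentials leaving total degree $n$, such that:*

- *matched differentials have close source rows and close target rows;*
- *every unmatched differential, on either side, has its source row close to its target row.*

**Corollary.** *As $j\to\infty$, row $j$ of the Tate spectral sequence of $NH\mathbb F_p$ is zero from page $(p-1)j+O(j^{2/3})$ onwards. The constant $p-1$ is best possible.*

**Theorem B.** *Let $X$ be any connective spectrum with $\pi_0X\otimes\mathbb Z_{(p)}\cong\mathbb Z_{(p)}$. Then*
$$l_k(X)\le 2p(k+1).$$
*This is asymptotically optimal: $l_k(H\mathbb Z)\ge 2pk-O(k^{2/3}\log^2k)$.*

At $p=2$ this improves (2) for all $k\ge2$. Since $\rho(2^{k+1})\ge2k+2$, the exponential gap in (2) becomes a factor of at most two.

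**Theorem C.** *Let $p$ be odd, and let $x$ generate $\hat H^n(G;\pi_0NH\mathbb F_p)$, with $n\neq0$. Then $x$ supports a nonzero differential of length*
$$r=\begin{cases}2& n\text{ odd},\\ 2p-1& n=2m,\ p\nmid m,\\ 2p^{k+1}-p+1& n=2p^km,\ p\nmid m,\ k\ge1.\end{cases}$$
*In the last case $d_r(x)\doteq v^{r/2}x\,N(\tau_k)$.*

We do not compute the $E_2$-page, the short differentials in high rows, or the exact value of $l_k(H\mathbb Z)$.

In place of Real bordism we use the Frobenius on topological Hochschild homology with coefficients. The Frobenius of $\mathrm{THH}(\mathbb F_p)$ is also the input to Nikolaus's proof of the Segal conjecture [N].

## 2. Cyclic tensor powers and sparse modules

Let $\Bbbk$ be $\mathbb F_p$ or $\mathbb Z_{(p)}$. Put $H=H\Bbbk$, $A=H\otimes H$ and $R=NH$. Let $\varrho$ be the real regular representation and $\lambda$ the rotation by $2\pi/p$. Let $a\colon S^0\to S^\lambda$ be the inclusion.

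Including $A$ as each pair of adjacent factors gives an equivariant $E_\infty$-map $NA\to R$. For an $A$-module $M$, define
$$Z(M)=R\otimes_{NA}NM=\mathrm{THH}(H;M^{\otimes_Hp}).$$
We use the following standard properties.

**(Z1)** $Z$ is a symmetric monoidal functor to equivariant $R$-modules. We have $Z(A)=R$, $Z(H)=\mathrm{THH}(H)$ and $Z(\Sigma^dM)=S^{d\varrho}\otimes Z(M)$. If $M$ is $d$-connective, then $Z(M)$ is $pd$-connective.

**(Z2)** A cofibre sequence $M'\to M\to M''$ filters $Z(M)$ by the number of factors $M'$. The layers are $Z(M')$, then $p-1$ induced spectra, then $Z(M'')$. The middle layers are induced from sums of relative tensor products containing both $M'$ and $M''$. In particular, $M\mapsto Z(M)^{tG}$ is exact.

**(Z3)** There is a natural Frobenius $\varphi\colon H\otimes_AM\to Z(M)^{tG}$, obtained by applying the Tate diagonal to the cyclic bar construction ([NS, §III.2], [KMN, Theorem D]). Its restriction to $M$ is the composite $M\to(NM)^{tG}\to Z(M)^{tG}$. For $M=H$ it is the cyclotomic Frobenius.

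We also use three known calculations.

**(T1)** (Bökstedt, [HM], [NS, §IV.4].) We have $\pi_*\mathrm{THH}(\mathbb F_p)=\mathbb F_p[u]$, and $\varphi$ identifies $\pi_*\mathrm{THH}(\mathbb F_p)^{tG}$ with $\mathbb F_p[u^{\pm1}]$. Equivariantly, $S^\lambda\otimes\mathrm{THH}(\mathbb F_p)\simeq\Sigma^2\mathrm{THH}(\mathbb F_p)$. Moreover,
$$\pi_*\mathrm{THH}(\mathbb F_p)^{hG}=\mathbb Z_p[u,t]/(ut-p,\,pt),$$
where $t$, of degree $-2$, corresponds to $a$.

**(T2)** (Bökstedt, [BM], [Ro].) In positive degrees, $\mathrm{THH}(\mathbb Z)$ has $\pi_{2i-1}=\mathbb Z/i$ and $\pi_{2i}=0$. Its Frobenius is a $p$-adic equivalence on connective covers.

**(T3)** ([BMS, Proposition 11.10].) Let $E=\mathrm{THH}(\mathbb Z_p/\mathbb S[z])^\wedge_p$, where $z\mapsto p$. Then $\pi_*E=\mathbb Z_p[u]$ with $|u|=2$, and $\pi_0E^{tG}\cong\mathbb Z_p[p^{1/p}]$.

Both of our sublinear error terms come from the next lemma.

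**Lemma 2.1.** *Let $q>1$ be a power of $p$. There is an $A$-module $W$, obtained from $A$ by attaching finitely many $A$-cells of dimensions in $[2,2q-1]$, such that for all $m\ge0$,*
$$\#\{j\le m:\pi_jW\ne0\}\le(1+m/q)^2.$$

*Proof.* Let $Y=S^3$ if $\Bbbk=\mathbb F_p$, and let $Y$ be the 3-connected cover of $S^3$ otherwise. By the Hopkins–Mahowald theorem, $H$ is an $E_2$-Thom spectrum over $\Omega^2Y$. The Thom isomorphism gives $A\simeq H\otimes(\Omega^2Y)_+$ as $E_1$-rings; see [AB].

Consider the $p$-local James–Toda fibre sequence
$$J_{q-1}(S^2)\to\Omega S^3\to\Omega S^{2q+1}.$$
Let $F$ be $J_{q-1}(S^2)$ if $\Bbbk=\mathbb F_p$. Otherwise let $F$ be its 2-connected cover, a circle bundle over it. In both cases $F$ is a simply connected finite complex of dimension at most $2q-1$.

The fibre of $F\to\Omega Y$ is $p$-locally $\Omega^2S^{2q+1}$, and it is a principal $\Omega^2Y$-bundle over $F$. Thus $W=H\otimes(\Omega^2S^{2q+1})_+$ is an $A$-module with one cell for each cell of $F$.

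The mod $p$ homology of $\Omega^2S^{2q+1}$ is generated by classes in degrees of the form $2qp^i-1$ or $2qp^i-2$. So if $\pi_jW\neq0$, then $j=2qs-t$ with $0\le t\le2s$. If $j\le m$, then $s\le m/q$. There are at most $(1+m/q)^2$ such pairs $(s,t)$. ∎

## 3. The model spectral sequence

In §§3–4 we take $\Bbbk=\mathbb F_p$. Apply the exact lax monoidal functor $Z(-)^{tG}$ to the Whitehead filtration of $A$. By (T1), this gives a multiplicative spectral sequence starting with $\mathcal A[u^{\pm1}]$.

**Proposition 3.1.** *Up to nonzero scalars, its differentials are exactly the model differentials. Only the class $1$ survives.*

*Proof.* First apply $H\otimes_A-$ instead. This gives a multiplicative spectral sequence $\mathcal A[u]\Rightarrow\pi_*H=\mathbb F_p$, of the type used by Brun [Br]. All elements of $\mathcal A$ are infinite cycles.

Let $p=2$, and suppose inductively that we have reached the page $\mathbb F_2[u^{2^k}]\otimes\mathcal A^{>k}$. Its lowest class of positive degree is $\xi_{k+1}$. This must be hit, and the only possible source is $u^{2^k}$. Taking homology gives the next stage.

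Let $p$ be odd, and suppose we have reached $\mathbb F_p[u^{p^k}]\otimes\Lambda(\tau_k)\otimes\mathcal A^{>k}$. In the same way, $u^{p^k}$ must hit $\tau_k$. This leaves
$$\mathbb F_p[u^{p^{k+1}}]\otimes\Lambda(u^{(p-1)p^k}\tau_k)\otimes\mathcal A^{>k}.$$
Now the lowest class of positive degree is $\xi_{k+1}$, and it can only be hit by $u^{(p-1)p^k}\tau_k$. The only remaining target for $u^{p^{k+1}}$ is $\tau_{k+1}$, by a longer differential. This completes the induction.

The Frobenius maps this spectral sequence to the one in the statement, by the inclusion $\mathcal A[u]\subset\mathcal A[u^{\pm1}]$. The Leibniz rule gives the result. ∎

Put
$$R_d=\operatorname{cofib}\bigl(Z(\tau_{>d}A)\to R\bigr).$$
By (Z2), $R_d^{tG}=Z(\tau_{\le d}A)^{tG}$. By (Z1), $\tau_{\le j}R_d=\tau_{\le j}R$ for $j<p(d+1)$. We obtain a map from the model tower to the Tate tower:
$$R_{\lfloor j/p\rfloor}^{tG}\longrightarrow(\tau_{\le j}R)^{tG}.\tag{3.1}$$

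**Proposition 3.2.** *Put $d=2p^k-1$ and $L=pd$. The boundary of $v^{-p^k}$ in $\pi_d(\tau_{\ge1}R)^{tG}$ lifts to $\pi_d(\tau_{\ge L}R)^{tG}$. The lift has leading term $\alpha_k=w\,N(\tau_k)$, where $w$ generates $\hat H^{L-d}(G;\mathbb F_p)$.*

*Proof.* By the preceding proof, the boundary of $u^{p^k}$ in $\pi_d(H\otimes_A\tau_{\ge1}A)$ is a nonzero multiple of the image of $\tau_k\in\pi_d\tau_{\ge1}A$.

Apply $\varphi$, and then map the cofibre sequence $Z(\tau_{\ge1}A)\to R\to R_0$ to $\tau_{\ge1}R\to R\to H$. The ring map $\mathrm{THH}(\mathbb F_p)^{tG}\to H^{tG}$ sends the unit $u$ to a nonzero multiple of $v^{-1}$. By (Z3), the image of $\tau_k$ lifts to the composite
$$S^d\to(S^{d\varrho})^{tG}\xrightarrow{N(\tau_k)}(\tau_{\ge L}R)^{tG}.$$
The first map comes from the diagonal $S^d\to S^{d\varrho}$. It contributes the Euler class of $d(\varrho-1)$, which is a unit in Tate cohomology. ∎

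## 4. Proof of Theorem A

Say that an equivariant spectrum $Y$ has *type $(b,\ell)$* if
$$a^\ell\colon[S^{n+(m+\ell)\lambda},Y]^G\to[S^{n+m\lambda},Y]^G$$
is zero for all integers $n,m$ with $n+2m\ge b$. Induced spectra have type $(b,1)$ for every $b$, since $a$ is nonequivariantly null. An extension of spectra of types $(b,\ell)$ and $(b,\ell')$ has type $(b,\ell+\ell')$.

**Lemma 4.1.** *If $Y$ has type $(b,\ell)$, then $(\tau_{>b+2\ell}Y)^{tG}\to(\tau_{\ge b}Y)^{tG}$ is zero on homotopy groups.*

*Proof.* Given $n$, choose $m$ with $n+2m\in\{b,b+1\}$. The homotopy orbits of $S^{-(m+\ell)\lambda}\otimes\tau_{>b+2\ell}Y$ are $n$-connective. Hence every class in $\pi_n(\tau_{>b+2\ell}Y)^{tG}$ comes from some $x\in[S^{n+(m+\ell)\lambda},\tau_{>b+2\ell}Y]^G$. The same Tate class is represented by $a^\ell x$. This element vanishes in $[S^{n+m\lambda},Y]^G=[S^{n+m\lambda},\tau_{\ge b}Y]^G$. ∎

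**Lemma 4.2.** *Suppose the $A$-module $M$ has $h$ nonzero homotopy groups, all finite and in degrees at most $d$. Then $Z(M)$ has type $(pd,(p+2)h)$.*

*Proof.* In (T1) we have $t^2u^{i+2}=0$ for $i\ge0$. So $Z(H)$ has type $(0,2)$.

If $p$ is odd or $e$ is even, then $Z(\Sigma^eH)\simeq\Sigma^{pe}Z(H)$. If $p=2$ and $e$ is odd, then $Z(\Sigma^eH)$ is an extension of $\Sigma^{2e-1}Z(H)$ and an induced spectrum. So $Z(\Sigma^eH)$ always has type $(pe,3)$. The same holds for $Z$ of a finite sum of copies of $\Sigma^eH$, since the cross terms are induced summands.

Now induct over the Postnikov tower of $M$. By (Z2), each step adds at most $3+(p-1)$ to $\ell$. ∎

**Proposition 4.3.** *$R_d$ has type $(b,\ell)$, where $b\ge p(d+1)$ and both $b-pd$ and $\ell$ are $O((d+1)^{2/3})$.*

*Proof.* Let $q$ be the least power of $p$ exceeding $(d+1)^{2/3}$. Take $W$ from Lemma 2.1, and form the fibre sequence $\Phi\xrightarrow{f}A\to W$. We claim that
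$$a^{pq}Z(f)\colon Z(\Phi)\to S^{pq\lambda}\otimes R$$
is null as an equivariant $R$-module map.

The dual $\Phi^\vee$ has cells in dimensions $[2-2q,-1]$. By (Z1), our map is a class in $\pi_0(S^{pq\lambda}\otimes Z(\Phi^\vee))^{hG}$. The spectrum in parentheses is $2p$-connective, so this group injects into $\pi_0Z(\Phi^\vee)^{tG}$. By naturality of $\varphi$ for $f^\vee\colon A\to\Phi^\vee$, the image of our class comes from $\pi_0(H\otimes_A\Phi^\vee)=0$. This proves the claim.

Let $M=\tau_{\le d}A$. The homotopy groups of $W\otimes_AM$ agree with those of $W$ through degree $d$, and vanish from degree $d+2q$ on. At most $(1+d/q)^2+2q=O(q)$ of them are nonzero. By Lemma 4.2 and (Z2), the cofibre of
$$Z(\Phi\otimes_AM)\to Z(M)$$
has type $(b,\ell')$, with $b=p(d+2q)$ and $\ell'=O(q)$.

The displayed map is $Z(f)\otimes_RZ(M)$, so its image is killed by $a^{pq}$. Hence $Z(M)$ has type $(b,\ell'+pq)$. By (Z2), $R_d$ has type $(b,\ell'+pq+p-1)$. ∎

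*Proof of Theorem A.* The fibre of (3.1) is $K_j=(\tau_{>j}R_{\lfloor j/p\rfloor})^{tG}$. For $j'\ge j$, the map $K_{j'}\to K_j$ factors through $(\tau_{>j'}R_{\lfloor j/p\rfloor})^{tG}$. By Lemma 4.1 and Proposition 4.3, there is a constant $c$ such that this map is zero on homotopy when $j'\ge j+c(j+1)^{2/3}$. The same transition maps therefore vanish on the kernel and cokernel of $\pi_n$ of (3.1).

Both towers of groups $\pi_n$ consist of finite-dimensional $\mathbb F_p$-vector spaces, because the Tate diagonal makes $R^{tG}$ an $H$-algebra. Such a tower is a sum of interval modules, and the multiplicities are determined by the ranks of its transition maps.

In either tower, the rank from stage $j'$ to stage $j$ counts two things. It counts differentials that leave total degree $n$ in a row $\le j$ and end in a row $>j'$. It also counts classes of $E_\infty$ in total degree $n$ and rows $\le j$. So the finite intervals $[j,j')$ correspond exactly to differentials from row $j$ to row $j'$. The infinite intervals correspond to $E_\infty$.

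Dualize the towers and reindex them by $s=(j+1)^{1/3}$. The kernel and cokernel are now killed by a shift $s\mapsto s+\delta$, where $\delta$ depends only on $p$.

We apply the induced matching theorem of Bauer and Lesnick [BL]. It says that a morphism of pointwise finite-dimensional persistence modules with this property induces a partial matching of intervals. Matched endpoints differ by at most $\delta$, and unmatched intervals have length at most $\delta$. Returning to the variable $j$ proves the theorem. ∎

*Proof of the Corollary.* A model differential from row $j>0$ ends in a row at most $pj+p(p-2)$. For (a) this follows from $|y|\ge|\tau_k|$. For (b) it follows from $|\xi_{k+1}|=p|\tau_k|+p-2$.

Thus, for large $j$, Tate differentials leaving row $j$ have length at most $(p-1)j+O(j^{2/3})$. Those entering it have length at most $j+1$. The matching of infinite intervals shows that nothing survives in row $j$.

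For sharpness, apply Theorem A to $u^{2^k}\xi_{k+1}\mapsto\xi_{k+1}^2$ if $p=2$, and to (b) with $y=1$ if $p$ is odd. ∎

## 5. Proof of Theorem B

### The upper bound

Let $T=\mathrm{THH}(\mathbb Z)^\wedge_p$. The equivariant map $NX\to NH\mathbb Z_{(p)}\to T$ induces an isomorphism on the bottom row. So it suffices to prove the bound in the Tate spectral sequence of $T$.

The action on $T$ extends to the circle, so it is trivial on homotopy groups. By (T2), row $0$ is $\mathbb F_p[v^{\pm1}]$. For $i\ge1$, row $2pi-1$ has one copy of $\mathbb F_p$ in each total degree. All other rows vanish.

*Classes of odd total degree are infinite cycles.* Let $E'$ be the cofibre of $T\to E$, with $E$ as in (T3). Nonequivariantly, $E$ is the $p$-completion of $T\otimes_{\mathrm{HH}(\mathbb Z[z])}\mathbb Z[z]$. The fibre of $\mathrm{HH}(\mathbb Z[z])\to\mathbb Z[z]$ is $\Sigma\mathbb Z[z]$. So $E'\simeq\Sigma^2E$ as spectra.

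Hence $\pi_*E'$ is even and torsion-free, with trivial action, and its Tate spectral sequence collapses. The maps $\pi_{2i}E'\to\pi_{2i-1}T$ are onto, so they are onto on Tate cohomology in even degrees. This proves the claim.

*Classes of total degree $0$ are infinite cycles.* The complete filtered ring $\pi_0E^{tG}$ has associated graded $\mathbb F_p[uv]$, with $uv$ in row $2$. It is therefore a discrete valuation ring in which the row of an element is twice its valuation. By (T3), $p^i$ is detected there in row $2pi$.

So $p^i\in\pi_0T^{tG}$ is detected in a row at most $2pi$. These rows strictly increase with $i$, since $p$ kills $E_2$. By induction, $p^i$ is detected in row $2pi-1$ for every $i\ge1$. This proves the claim.

Now suppose that $v^{p^k}$ is a $d_r$-cycle for all $r\le2p(k+1)$. Then so is its inverse, and so are all classes of total degree $2p^k$. Consider the $k+1$ classes of total degree $2p^k-1$ in rows
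$$2p-1,\ 4p-1,\ \dots,\ 2p(k+1)-1.$$
A differential hitting one of them would have length at most $2p(k+1)$, so none is hit. They are infinite cycles, so $\pi_{2p^k-1}T^{tG}$ has order at least $p^{k+1}$. By (T2) this group is $\mathbb Z/p^k$, a contradiction. ∎

### The lower bound for $H\mathbb Z$

Take $\Bbbk=\mathbb Z_{(p)}$; localization does not change the Tate spectral sequence. Put $J=\tau_{\ge1}A$. It is 2-connective, and by Cartan's calculation its homotopy groups are killed by $p$.

**Lemma 5.1.** *For $m\ge2$, the identity of the $A$-module $\tau_{\le m}J$ is killed by $p^c$, for some positive $c=O(m^{2/3}\log m)$.*

*Proof.* The endomorphism group of $\tau_{\le m}J$ injects into $[J,\tau_{\le m}A]_A$. So it suffices to bound the order of the natural map $J\to\tau_{\le m}A$.

Take $W$ from Lemma 2.1, with $q$ the least power of $p$ exceeding $m^{2/3}$. The map $p^{2q}\colon A\to A$ extends over $W$. Indeed, there are fewer than $2q$ dimensions of cells, and the obstruction groups are killed by $p$.

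By (T2), $H\otimes_AJ$ has homotopy $\Bbbk/i$ in degree $2i-2$ and none in odd degrees. By universal coefficients, $[J,\Sigma^jH\pi]_A$ is killed by $\lfloor j/2\rfloor+1$ for every $\Bbbk$-module $\pi$. Induction over the Postnikov tower shows that $[J,\tau_{\le m}W]_A$ has exponent at most $m^{(1+m/q)^2}$.

We may therefore take $c\le2q+(1+m/q)^2\log_pm$. ∎

Let $B=Z(\tau_{\le m}A)$. This is an equivariant $E_\infty$-ring with $\tau_{\le m}B=\tau_{\le m}R$. We now write $T=Z(H)$, which has the same Tate spectral sequence as before. Let $K$ be the fibre of $B\to T$.

*$K$ is equivariantly killed by $p^{pc+1}$.* By (Z2), it is built from $Z(\tau_{\le m}J)$ and $p-1$ induced layers. The induced layers are killed by $p^c$. On $Z(\tau_{\le m}J)$, the null map $Z(p^c)$ is the action of the Burnside ring element
$$p^c+\frac{p^{cp}-p^c}{p}\,[G].$$
The element $p^c[G]$ also acts as zero, since $p^c$ is nonequivariantly null. Multiplying the displayed element by $p$ shows that $p^{c+1}$ acts as zero. This proves the claim.

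Write $sl_1=\tau_{\ge1}gl_1$, and let $U$ be the fibre of $sl_1B\to sl_1T$. Like $K$, it is 2-connective. For $E_\infty$-rings $D$ and $n\ge2$, there is a natural equivalence
$$\tau_{[n,2n-1]}gl_1D\simeq\tau_{[n,2n-1]}D$$
[MS, §5.2]. Apply it to the split ring map $\mathbb S\times_TB\to\mathbb S$ and take fibres. This gives equivariant equivalences $\tau_{[n,2n-1]}U\simeq\tau_{[n,2n-1]}K$. Using $n=2,4,8,\dots$, we see that $\tau_{\le m}U$ is killed by $p^\kappa$, where
$$\kappa=(pc+1)\lfloor\log_2m\rfloor=O(m^{2/3}\log^2m).$$

Let $o\in\pi_{-1}(sl_1\mathbb S)^{hG}$ classify the oriented spherical fibration $S^{2-\lambda}$. Let $D$ be a Postnikov truncation of $B$ or $T$. Then $n\cdot o$ vanishes in $(sl_1D)^{hG}$ exactly when the Thom class in $\pi_0(S^{2n-n\lambda}\otimes H)^{hG}$ lifts to $D$.

This happens exactly when $v^n$ lifts to $D^{tG}$. Indeed, the Thom class maps to a nonzero multiple of $v^n$. The obstruction group $\pi_{-1}(S^{2n-n\lambda}\otimes\tau_{\ge1}D)^{hG}$ injects into its Tate counterpart, because the homotopy orbits are 1-connective.

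Take $m=2pk$. For $T$, differentials leaving row $0$ have length divisible by $2p$. By the Leibniz rule, $v^{p^k}$ lifts to $(\tau_{\le m}T)^{tG}$. Thus $p^ko$ lifts to the homotopy fixed points of the fibre of $\tau_{\le m}sl_1B\to\tau_{\le m}sl_1T$.

That fibre agrees with $U$ below degree $m$. So $p^{k+\kappa}o$ vanishes in $(sl_1\tau_{<m}R)^{hG}$, which gives
$$l_{k+\kappa}(H\mathbb Z)>2pk.$$
The sequence $l_k(H\mathbb Z)$ is nondecreasing by the Leibniz rule, so the lower bound follows. ∎

## 6. Proof of Theorem C

Let $p$ be odd and $\Bbbk=\mathbb F_p$. Write $\pi_*H^{tG}=\mathbb F_p[v^{\pm1}]\otimes\Lambda(\eta)$ with $|\eta|=1$. Abbreviate $\tau_{[a,b]}Y$ to $Y[a,b]$.

Proposition 3.2 identifies the target of the differential on $v^{-p^k}$. The main task is to show that this target is nonzero on the relevant page. We use an Adams resolution, whose Tate construction is a form of the Singer construction [LNR].

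### A descent spectral sequence

Let $Y^s=H^{\otimes(s+1)}\otimes R$, with trivial action on the first $s+1$ factors. Each $Y^s$ is a sum of induced spectra and Eilenberg–Mac Lane spectra concentrated in a single degree. So its Tate spectral sequence collapses.

Let $C^s=\pi_*(Y^s)^{tG}$, with its complete filtration $F$ by rows. We call the filtration degree *weight*, and write $\delta$ for the cosimplicial coboundary.

Since $R$ is nonequivariantly an $H$-module, $\pi_jY^\bullet$ is a resolution of $\pi_jR$. Its normalization vanishes for $s>j$. So $R[a,b]$ is the finite totalization of $Y^\bullet[a,b]$, and there is a finite *descent spectral sequence*
$$H^s(F^aC/F^{b+1}C)_{n+s}\Longrightarrow\pi_nR[a,b]^{tG}.\tag{6.1}$$

For $a=b$, this comes from a resolution of $\mathbb F_p[G]$-modules by sums of free and trivial modules. It is linear over $\hat H^*(G;\mathbb F_p)$, and its $E_2$-classes of odd Tate cohomological degree are multiples of $\eta$. The descent differential $d_2$ changes that degree by one, and $\eta^2=0$. Hence:

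**(∗)** *For $a=b$, the descent $d_2$ vanishes in odd Tate cohomological degree.*

### Coordinates on $C^\bullet$

Let $x\in H^2(BG)$ and $y\in H^1(BG)$ be the standard generators. Given ring maps $f,f'$ from $H$ to a commutative ring spectrum, each $z\in\mathcal A$ gives a homotopy class $z(f,f')$. Milnor's formulas relate the two images of $x$ and $y$:
$$x_{f'}=\sum_{i\ge0}\xi_i(f,f')\,x_f^{p^i},\qquad y_{f'}=y_f+\sum_{i\ge0}\tau_i(f,f')\,x_f^{p^i},\qquad \xi_0=1.$$

We use the following ring maps $H\to(Y^s)^{tG}$.

- $\epsilon$ comes from the Tate diagonal $H\to R^{tG}$.
- $\iota_j$, for $0\le j\le s$, comes from the canonical map $H\to H^{tG}$ on the $j$th factor.
- $\varphi_j$ comes from the Tate-valued Frobenius $H\to H^{tG}$ on that factor.

Let $v_j,\eta_j$ be the classes $v,\eta$ from the $j$th factor. The Tate-valued Frobenius is the total Steenrod operation [NS, Theorem IV.1.15]. With $\eta$ suitably normalized, this gives
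$$x_{\varphi_j}=x_{\iota_j}-v_j^{1-p}x_{\iota_j}^p,\qquad y_{\varphi_j}=y_{\iota_j}-\eta_jx_{\iota_j}.\tag{6.2}$$
Milnor's first formula also gives
$$v_j=\sum_i\xi_i(\iota_0,\iota_j)\,v_0^{p^i}.\tag{6.3}$$

The pair $(\varphi_j,\epsilon)$ factors through the Tate diagonal of $A$. As in Proposition 3.2, $z(\varphi_j,\epsilon)$ therefore lies in $F^{p|z|}$. Its leading term is a unit times $\prod_{g\in G}z(\iota_j,g)$, where $g$ labels the factors of $R$. Put
$$n_i=\xi_i(\varphi_0,\epsilon),\qquad\nu_{i,j}=\tau_i(\epsilon,\varphi_j).$$
The module $\hat H^*(G;\mathcal A^{\otimes p})$ is free over $\hat H^*(G;\mathbb F_p)$ on the $p$th tensor powers of monomials. Hence, with $1\le j\le s$,
$$\operatorname{gr}C^s=\mathbb F_p[v_0^{\pm1},\,n_i,\,\xi_i(\iota_0,\iota_j)]\otimes\Lambda\bigl(\eta_0,\,\nu_{i,0},\,\tau_i(\iota_0,\iota_j)\bigr).$$
In particular, all weights in $C^0$ are multiples of $p$.

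Let $P^s\subset C^s$ be the closed subalgebra generated by the even generators. By (6.2) and (6.3), it contains every $v_j^{\pm1}$, and every $\xi_i(f,f')$ with $f,f'$ among our ring maps. So $P^\bullet$ is a cosimplicial subalgebra. Its weights are multiples of $2p-2$.

Define a second filtration $F_\flat$ on $C^s$ by giving $\eta_0$ weight $1$ and keeping the weights of the other generators. Then $F^m\subset F_\flat^m\subset F^{m-1}$.

**Lemma 6.1.** *With the filtration $F_\flat$, the ring $C^s$ is the completed exterior algebra over $P^s$ on:*

- *the $\eta_j$ for $0\le j\le s$, of weight $1$;*
- *the $\nu_{i,0}$, of weight $p|\tau_i|$;*
- *the $\nu_{i,j}-\nu_{i,0}$ for $1\le j\le s$, of weight $|\tau_{i+1}|=p|\tau_i|+p-1$.*

*Thus $(C^\bullet,F_\flat)$ is the completed tensor product of the filtered cosimplicial algebras $P^\bullet$, $\Lambda(\eta_\bullet)$ and $\Lambda(\nu_{i,\bullet})$ for $i\ge0$.*

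*Proof.* Fix $j$. Abbreviate $\xi_i(\iota_0,\iota_j)$ and $\tau_i(\iota_0,\iota_j)$ to $\xi_i$ and $\tau_i$, and put $\theta_i=\tau_i(\varphi_0,\varphi_j)$. Expanding $y_{\varphi_j}-y_{\varphi_0}$ through $\epsilon$ gives
$$\theta_i=\sum_{l\le i}(\nu_{l,j}-\nu_{l,0})\,n_{i-l}^{p^l}.\tag{6.4}$$
In particular, the weight of $\theta_i$ tends to infinity with $i$. Expanding the same difference using (6.2) gives
$$\theta_0=\tau_0-\eta_j+\eta_0,\qquad\theta_{i+1}-v_0^{(1-p)p^i}\theta_i=\tau_{i+1}-\eta_j\xi_{i+1}.$$
Solve the second equation for $\theta_i$ and iterate. This gives
$$\theta_i\equiv-v_0^{(p-1)p^i}(\tau_{i+1}-\eta_j\xi_{i+1})\pmod{F^{|\xi_{i+2}|}}.$$
The first equation then gives
$$\eta_j\equiv\eta_0+\tau_0\pmod{F^2}.\tag{6.5}$$
So we may replace the generators $\tau_0,\tau_1,\dots$ by $\eta_j,\theta_0,\theta_1,\dots$, preserving $F_\flat$-weights. Equation (6.4) is a further triangular change of generators that preserves the stated weights. Finally, cosimplicial operators act on $\eta_j$ and $\nu_{i,j}$ by reindexing $j$. ∎

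### The first two differentials

If $\eta$ lifted to $R[0,1]^{tG}$, it would give a cocycle in $C^0/F^2=\operatorname{gr}^0C^0$. This contradicts (6.5). So $d_2(\eta)\ne0$.

Suppose $v$ lifted to $R[0,2p-2]^{tG}$. Project the resulting cocycle to $P$, using Lemma 6.1. Since $P^0$ has no positive weights below $2p-1$, the class $v_0$ would be a cocycle modulo $F^{2p-1}$. This contradicts (6.3).

On the other hand, the first nonzero positive homotopy group of $\mathbb S_{(p)}$ is $\pi_{2p-3}$, and it maps to zero in $\pi_*R$. By naturality for the unit, $d_r(v)=0$ for $r\le2p-2$. Hence $d_{2p-1}(v)\ne0$.

### The remaining differentials

Fix $k\ge1$ and put $L=p(2p^k-1)$. Define $\chi\colon\operatorname{gr}^LC\to\operatorname{gr}^{L-p}P$ as follows. Set $\eta_0$, all $\tau_i(\iota_0,\iota_j)$, and all $\nu_{i,0}$ with $i>0$ to zero, and take the coefficient of $\nu_{0,0}$.

**Lemma 6.2.**

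1. *The map $H^0(\operatorname{gr}^LC)\to H^0(F^1C/F^{L+1}C)$ is bijective.*
2. *$H^1(\operatorname{gr}^LC)=0$.*
3. *If $c\in H^2(\operatorname{gr}^LC)$ and $\chi_*c\neq0$, then $c$ is nonzero in $H^2(F^1C/F^{L+1}C)$.*

*Proof.* (1) The factor $\Lambda(\eta_\bullet)$ is the Amitsur complex of a graded algebra, so it is filtered equivalent to $\mathbb F_p$. By Lemma 6.1, the spectral sequence of $(C,F_\flat)$ begins with
$$H^*(\operatorname{gr}P)\otimes\bigotimes_i\Lambda(\nu_{i,0})\otimes\mathbb F_p[\delta\nu_{i,0}].$$
Its first differential is $\nu_{i,0}\mapsto\delta\nu_{i,0}$. This raises weight by $p-1$ and leaves only $H^*(\operatorname{gr}P)$. The group $H^0(\operatorname{gr}P)$ has weight zero, since the comodule $\mathbb F_p[n_i]\cong\mathbb F_p[\xi_i^p]\subset\mathcal A$ has only constants as primitives.

So if $z\in C^0$ has $F_\flat$-weight exactly $m>0$, then $\delta z\notin F_\flat^{m+p}$. If $z\in F^1$ and $\delta z\in F^{L+1}$, it follows that $z\in F_\flat^{L-p+2}\subset F^{L-p+1}$. Weights in $C^0$ are multiples of $p$, so $z\in F^L$. This proves surjectivity, and injectivity is clear.

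(2) The $\nu_{i,0}$ are primitive in $\operatorname{gr}C$. By change of rings,
$$H^*(\operatorname{gr}C)=\hat H^*(G;\mathbb F_p)\otimes\Lambda(\nu_{i,0})\otimes\operatorname{Ext}^*_{\mathcal A/(\xi_i^p)}(\mathbb F_p,\mathbb F_p).$$
Here $\operatorname{Ext}^1$ is the space of primitives of $\mathcal A/(\xi_i^p)$. All $p$th powers of positive degree vanish in this Hopf algebra, so its primitives inject into its indecomposables (Milnor–Moore). Their degrees are therefore among the $|\xi_i|$ and $|\tau_i|$, which are prime to $p$. But $p$ divides $L$ and the weight of each $\nu_{i,0}$.

(3) Let $D^s$ be the span of $\nu_{0,0},\dots,\nu_{0,s}$. Its normalized complex is $\mathbb F_p\xrightarrow{\cong}\mathbb F_p$, with weights $p$ and $2p-1$. Lemma 6.1 gives a projection
$$F^1C/F^{L+1}C\to(P\otimes D)/F_\flat^{L+1}\simeq\operatorname{fib}\bigl(P/F^{L-p+1}\to P/F^{L-2p+2}\bigr).$$
Both $L-p$ and all weights of $P$ are multiples of $2p-2$. So $F^{L-2p+2}P=F^{L-p}P$, and the fibre is $\operatorname{gr}^{L-p}P$. On $\operatorname{gr}^LC$ the projection is $\chi$. ∎

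**Lemma 6.3.** *Suppose $\alpha_k\in\pi_*R[L,L]^{tG}$ has descent filtration at least $2$ and is represented by $c\in H^2(\operatorname{gr}^LC)$. Then $\chi_*c\ne0$.*

*Proof.* Let $I_s=\{\iota_0,\dots,\iota_s\}\sqcup G$ index the factors of $Y^s$. Let $Q^s$ be the algebra generated by symbols $\xi(f,f')$ for $f,f'\in I_s$, with relations
$$\xi(f,f')+\xi(f',f'')=\xi(f,f''),\qquad\xi(f,f')^p=0.$$
The ring $\pi_*Y^s$ is universal for compatible changes of coordinates of Milnor's form, indexed by $I_s$. So the formulas
$$x_{f'}=x_f+\xi(f,f')\,x_f^{p^k},\qquad y_{\iota_0}=\dots=y_{\iota_s}=y_g+\sigma_gx_g$$
define an equivariant cosimplicial ring map $\pi_*Y^\bullet\to Q^\bullet\otimes\Lambda(\sigma_g:g\in G)$. Take the coefficient of the invariant element $\prod_g\sigma_g$. This gives a map $\psi$ from $\pi_LY^\bullet$ to the part of $Q^\bullet$ of polynomial degree $p$.

On Tate cohomology, the ring map kills all $\tau_i(\iota_0,\iota_j)$ and all $\nu_{i,0}$ with $i>0$. It sends $\nu_{0,0}$ to a unit times $\prod_g\sigma_g$. So in even Tate cohomological degree, where $c$ lies, $\psi_*$ factors through $\chi$. It suffices to show that $\psi_*c\neq0$.

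The complex $Q^\bullet$ resolves
$$V=\mathbb F_p[z_0,\dots,z_{p-1}]\big/\bigl(\textstyle\sum_iz_i,\ z_i^p\bigr),\qquad z_i=\xi(\gamma^i,\gamma^{i+1}).$$
Its descent spectral sequence converges to $\hat H^*(G;V)$ and has $E_2$-page
$$\hat H^*\bigl(G;(\mathbb F_p[\xi]/\xi^p)^{\otimes p}\bigr)\otimes\Lambda(h)\otimes\mathbb F_p[b].$$
Here $h$ has filtration $1$ and polynomial degree $1$, and $b$ has filtration $2$ and polynomial degree $p$. In polynomial degree $p$, this page vanishes in filtrations $\ge3$. So $\psi_*c=0$ would imply that $\psi(N(\tau_k))$ is zero in $\hat H^0(G;V)$.

Our ring map sends $\tau_k(g,\gamma g)$ to $-\sigma_{\gamma g}\,\xi(g,\gamma g)$. Hence $\psi(N(\tau_k))=\pm z_0\cdots z_{p-1}$. If this were a transfer in $V$, we would have
$$z_0\cdots z_{p-1}=\operatorname{Tr}(f)+\ell^p\quad\text{in }\mathbb F_p[z_0,\dots,z_{p-1}]\big/\bigl(\textstyle\sum_iz_i\bigr)$$
for some linear form $\ell$. Then $\ell$ is invariant, so it is a multiple of $\sum_iiz_i$. Evaluating at $z_0=\dots=z_{p-1}=1$ gives $1=0$, a contradiction. ∎

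*Proof of Theorem C.* We show that $\alpha_k$ has nonzero image in $\pi_{2p^k-1}R[1,L]^{tG}$.

If $\alpha_k$ is detected in descent filtration $0$, this follows from Lemma 6.2(1). Otherwise Lemma 6.2(2) shows that it has filtration at least $2$. By Lemmas 6.3 and 6.2(3), its representative is nonzero in $H^2(F^1C/F^{L+1}C)$.

In (6.1) for $R[1,L]$, this representative can only be hit by a descent $d_2$ from $H^0$, in total degree $2p^k$. By Lemma 6.2(1), any source comes from $H^0(\operatorname{gr}^LC)$. Its Tate cohomological degree is $L-2p^k$, which is odd. By (∗) and naturality, its $d_2$ vanishes. So the image of $\alpha_k$ is nonzero.

By Proposition 3.2, $v^{-p^k}$ therefore lifts to $(\tau_{<L}R)^{tG}$ but not to $(\tau_{\le L}R)^{tG}$. Thus
$$d_{L+1}(v^{-p^k})\doteq\alpha_k\ne0,\qquad L+1=2p^{k+1}-p+1.$$
Together with $d_2(\eta)\ne0$ and $d_{2p-1}(v)\ne0$, the Leibniz rule now gives the differential on every $v^m$ with $m\ne0$, and on every $\eta v^m$. ∎
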